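\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\newcommand{\gt}{\bar\theta}
\newcommand{\ga}{\bar{\mathsf{a}}}
\DeclareMathOperator{\inter}{int}

\title{The maximum geometric thickness of 2-degenerate graphs\\ is three: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jain, Ricci, Rollin, and Schulz proved that every $2$-degenerate graph has a straight-line drawing made of $4$ plane forests, and that some $2$-degenerate graph has no straight-line drawing made of $2$ plane graphs.
We give short proofs of both theorems.
The proof of the upper bound inserts one vertex at a time and needs only $3$ forests.
The proof of the lower bound applies to a subgraph of the original example. It consists of one Ramsey step, one observation about two triangles, and counting with Euler's formula.
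Consequently, the largest geometric thickness and the largest geometric arboricity of a $2$-degenerate graph are both exactly $3$, which settles the question left open by Jain et al.
\end{abstract}

\section{Introduction}

One way to measure how far a graph is from being planar is to count the planar layers needed to draw it.
In a \emph{geometric drawing}, the vertices are distinct points and the edges are straight-line segments with no vertex in their interior.
The \emph{geometric thickness} $\gt(G)$, which goes back to Kainen~\cite{Kainen}, is the least number of colors in an edge-colored geometric drawing of $G$ in which no two edges of the same color cross.
If every color class must also be a forest, one obtains the \emph{geometric arboricity} $\ga(G)$ of Dujmovi\'c and Wood~\cite{DW}. Clearly $\gt(G)\le\ga(G)$.

Sparsity alone does not bound these parameters.
Graphs of maximum degree $4$ have geometric thickness at most $2$~\cite{DEK}, but there is no constant bound for maximum degree $9$~\cite{BMW}.
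For graphs with $n$ vertices and arboricity $2$, Duncan~\cite{Duncan} proved a bound of $O(\log n)$.

A graph is \emph{$d$-degenerate} if its vertices can be ordered so that each has at most $d$ earlier neighbors, its \emph{predecessors}.
Eppstein~\cite{Epp} constructed $3$-degenerate graphs of arbitrarily large geometric thickness and asked what happens for $d=2$.
Jain, Ricci, Rollin, and Schulz~\cite{JRRS} showed that $\ga(G)\le4$ for every $2$-degenerate graph $G$, and that $\gt(G)\ge 3$ for some such graph. They left open whether the value $4$ is attained.
We know of no other proof of either bound.

\paragraph{Our Results.}
We give simpler proofs of both bounds, and the simpler proof of the upper bound also saves a color.

\begin{theorem}\label{thm:upper}
Every $2$-degenerate graph $G$ satisfies $\gt(G)\le\ga(G)\le3$.
\end{theorem}

\begin{theorem}[Jain et al.~\cite{JRRS}]\label{thm:lower}
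Some $2$-degenerate graph $G$ satisfies $\ga(G)\ge\gt(G)\ge3$.
\end{theorem}

For the upper bound, Jain et al.\ keep two free axis-parallel rays at every vertex and insert whole levels of vertices with carefully chosen perturbations.
We keep their idea of free rays, but use three at each vertex, in directions that may vary.
Two such triples of rays always meet, as two tropical lines do.
To keep track of the free directions we use convex subdivisions obtained by extending edges. This is a standard device; see~\cite{BBG} for another use with geometric thickness.

For the lower bound we follow the overall plan of~\cite{JRRS}: find a grid of crossing edges with vertices in its cells, and exploit that few vertices in a cell can have edges of one color leaving in two opposite directions.
Forcing vertices into the cells of such a grid by Ramsey's theorem is an idea of Eppstein~\cite{Epp}.
Our contribution is a direct construction of the grid (Lemma~\ref{lem:grid}) and a short argument that confines all later steps to one part of it (Lemma~\ref{lem:sealed}).
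With these we can do without the Erd\H{o}s--Szekeres theorem, the Fox--Pach bound on pairwise crossing edges, the classification of edge types, and the Ramsey arguments inside the grid, all of which are used in~\cite{JRRS}.

Apart from Euler's formula, we use only two classical results.
\begin{itemize}
\item \emph{Ramsey's theorem} (see~\cite{GRS}): for $q\ge2$, if the pairs of a set of size at least $q^{qm}$ are colored with $q$ colors, then there are $m$ elements all of whose pairs have the same color.
\item \emph{The Hanani--Tutte theorem for $K_{3,3}$}~\cite{Hanani,Tutte}: in every drawing of $K_{3,3}$ in the plane, two edges without a common endpoint cross.
\end{itemize}

\section{Proof of Theorem~\ref{thm:upper}: The upper bound}

Fix an order of the vertices of $G$ with at most two predecessors each.
We put two new, non-adjacent vertices at the start and add edges to them so that every other vertex has exactly two predecessors.

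A \emph{cone} is a set $\{\alpha a+\beta b:\alpha,\beta>0\}$, where $a,b\in\mathbb R^2$ are linearly independent.
For $i\in\{1,2,3\}$, let $C_i$ be the cone of vectors whose direction differs from $i\cdot120^\circ$ by less than $30^\circ$.
Any three vectors $d_i\in C_i$ split the plane into three sectors with angles below $180^\circ$. Thus each of them is a combination of the other two with negative coefficients.

An \emph{$i$-tile} is a closed convex set $K$ together with a cone $C(K)\subseteq C_i$ such that $K+C(K)\subseteq\inter K$.
In words, a ray that starts in $K$ and has its direction in $C(K)$ runs in the interior of $K$ forever.

We draw the vertices in order, color the edges with $1,2,3$, and maintain the following constraints.
\begin{enumerate}[label=(C\arabic*),leftmargin=3em]
\item No three vertices are collinear, and no two edges of the same color cross.
\item The two edges from a vertex to its predecessors have different colors.
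\item For each $i$, the plane is covered by finitely many $i$-tiles whose interiors are pairwise disjoint and meet no edge of color $i$.
\end{enumerate}
The first two vertices go to any two distinct points. For each $i$, the whole plane with the cone $C_i$ is the only $i$-tile.
Now let $w$ be the next vertex, and let $u$ and $v$ be its predecessors.

\paragraph{Placing $w$.}
For each $i$, choose an $i$-tile $K_i$ containing $u$ and a vector $d_i\in C(K_i)$ not parallel to $v-u$.
After renaming the colors, we have $v-u=\alpha_1d_1+\alpha_2d_2$ with $\alpha_1,\alpha_2>0$.
Choose a $3$-tile $K$ containing $v$ and a vector $d\in C(K)$ not parallel to $v-u$.
Since $d$ is a negative combination of $d_1$ and $d_2$, the ray from $v$ in direction $d$ leaves the sector at $u$ spanned by $d_1$ and $d_2$.
It misses $u$, so it crosses the ray from $u$ in direction $d_1$ or $d_2$, say $d_1$.
Hence the open set
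\[
\bigl(u+C(K_1)\bigr)\cap\bigl(v+C(K)\bigr)
\]
is not empty.
Place $w$ in this set, off all lines through two earlier vertices. Give $uw$ color $1$ and $vw$ color $3$.

\paragraph{Restoring the constraints.}
Except for its endpoint $u$, the edge $uw$ lies in $\inter K_1$, so it crosses no edge of color $1$.
Likewise $vw$ crosses no edge of color $3$. This gives (C1) and (C2).

The line $uw$ cuts $K_1$ into two closed convex halves, and the vector $w-u$ splits $C(K_1)$ into two cones, one pointing to each side of this line.
Each half of $K_1$, together with the cone pointing to its side, is a $1$-tile whose interior avoids $uw$.
Replace $K_1$ by these two tiles, and cut $K$ along the line $vw$ in the same way. This gives (C3).

\medskip
The final drawing has no monochromatic crossing by (C1). It has no monochromatic cycle either, because (C2) applies to the last vertex of any cycle. This proves Theorem~\ref{thm:upper}.\qed

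\section{Proof of Theorem~\ref{thm:lower}: The lower bound}

The graph $F(N)$ has four \emph{levels} $\Lambda_0,\dots,\Lambda_3$, where $|\Lambda_0|=N$.
For $t=0,1,2$ and each pair of vertices $p,q\in\Lambda_t$, the level $\Lambda_{t+1}$ contains one vertex $z$ that is joined to $p$ and $q$. There are no other vertices or edges.
We call the path $pzq$ the \emph{link} of $p$ and $q$, with \emph{ends} $p,q$ and \emph{middle} $z$.
Ordering the vertices by level shows that $F(N)$ is $2$-degenerate.
The graph $G(N)$ of Jain et al.\ is defined in the same way, but with $89$ common neighbors for each pair in $\Lambda_1$. So it contains $F(N)$.

Throughout this section let
\[
N\ge N_0:=2^{2^{2^{2^{100}}}},
\]
and suppose for a contradiction that $F(N)$ has a geometric drawing with red and blue edges and no monochromatic crossing.
After a small perturbation, no three vertices are collinear.
A link is \emph{mixed} if it has one red and one blue edge, and \emph{monochromatic} otherwise.

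The proof has three steps.
We first find a grid with many vertices of $\Lambda_1$ in every cell.
We then pass to a part of it that mixed links cannot leave.
Finally, we choose one vertex of $\Lambda_2$ in each cell of this part, in such a way that the chosen vertices violate the following bound.

\begin{lemma}\label{lem:euler}
Among the links between $m$ vertices of one level, at most $6m$ are monochromatic.
\end{lemma}
\begin{proof}
The red links form a plane drawing of a simple graph on these $m$ vertices, so there are at most $3m$ of them. The same holds for blue.
\end{proof}

\subsection{Finding a grid}

A \emph{$k$-grid} is a convex quadrilateral $Q$, with sides called bottom, right, top, and left in cyclic order, together with the following segments, its \emph{walls}:
\begin{itemize}
\item $k+1$ disjoint red walls from the left side to the right side, including the bottom and top sides;
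\item $k+1$ disjoint blue walls from the bottom side to the top side, including the left and right sides.
\end{itemize}
Each wall must lie in the interior of an edge of its color. In particular, no vertex lies on a wall.
The walls cut $Q$ into $k$ \emph{rows}, $k$ \emph{columns}, and $k^2$ convex \emph{cells}.

A red edge that starts in $Q$ meets no red wall. So it stays in one row while it is in $Q$, it can leave $Q$ only through the left or right side, and by convexity it never returns.
Likewise, a blue edge stays in one column and can leave only through the top or bottom side.

\begin{lemma}\label{lem:ramsey}
Let $n=770$. There are distinct vertices $u_1,\dots,u_n,v_1,\dots,v_n\in\Lambda_0$ whose links $P_{ij}=u_ix_{ij}v_j$ have the following property.
\begin{enumerate}[label=\textup{(H)},leftmargin=3em]
\item For any two links $P_{ij}$ and $P_{i'j'}$, the colors of their edges and the orientations of all triples of their vertices depend only on the signs of $i'-i$ and $j'-j$.
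\end{enumerate}
\end{lemma}
\begin{proof}
Take disjoint ordered sets $U,V\subseteq\Lambda_0$ with $|U|=M:=2^{2^{80}}$ and $|V|=2^{2^{2M^3}}$. This is possible as $N\ge N_0$.
A pair from $U$ and a pair from $V$ span four links, with eight edges and eight vertices in total.
Their \emph{type} records the $8$ edge colors and the orientations of the $56$ triples of vertices, so there are at most $2^{64}$ types.

Color each pair from $V$ by the list of types it forms with all pairs from $U$. This takes at most $2^{M^3}$ colors, so Ramsey's theorem gives $n+1$ vertices of $V$ whose pairs all have the same list.
This list is a $2^{64}$-coloring of the pairs from $U$, and Ramsey's theorem gives $n+1$ vertices of $U$ on whose pairs it is constant.
Number the first $n$ chosen vertices on each side in order.
Any two links between them are among the four links spanned by two chosen pairs, where we use the last chosen vertex on a side to complete a pair if necessary. This gives (H).
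\end{proof}

\begin{lemma}\label{lem:grid}
There is a $128$-grid with at least $25$ vertices of $\Lambda_1$ in every cell.
\end{lemma}
\begin{proof}
Take the links from Lemma~\ref{lem:ramsey}, and direct the edges $r_{ij}=u_ix_{ij}$ and $b_{ij}=v_jx_{ij}$ towards $x_{ij}$.
By (H), all $r_{ij}$ have one color and all $b_{ij}$ have one color.
The links form a drawing of $K_{n,n}$, so by the Hanani--Tutte theorem two links without a common end cross.
Hence the two colors differ, say the $r_{ij}$ are red and the $b_{ij}$ are blue, and some $r_{ij}$ crosses some $b_{i'j'}$ with $i\ne i'$ and $j\ne j'$.
Reversing either numbering preserves (H), so we may assume that $i<i'$ and $j'<j$. Then (H) yields:
\begin{equation}\label{eq:cross}
\text{$r_{ij}$ crosses $b_{i'j'}$ whenever $i<i'$ and $j'<j$, always in the same direction.}
\end{equation}

\emph{The walls.}
For $i,j<n$ put $R_i=r_{in}$ and $B_j=b_{nj}$. By~\eqref{eq:cross}, every $R_i$ crosses every $B_j$.

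If two disjoint directed segments cross a directed line in a given direction, then their order along the line is determined by the orientations of the triples of their endpoints. Indeed, one of the segments lies entirely on one side of the line through the other, and this side decides the order.
So (H) yields:
\begin{equation}\label{eq:order}
\begin{gathered}
\text{for $l<j$, the edge $B_l$ meets $r_{1j},\dots,r_{n-1,j}$ in this order or in reverse,}\\
\text{and which of the two holds does not depend on $l$ and $j$.}
\end{gathered}
\end{equation}
In the same way, for $l<i$ the edge $R_l$ meets $b_{i1},\dots,b_{i,n-1}$ in monotone order, independently of $l$ and $i$.

Let $Q$ be the quadrilateral formed by $R_1,B_1,R_{n-1},B_{n-1}$.
The edges $B_1$ and $B_{n-1}$ cross $R_1$ in the same direction, and they meet $R_{n-1}$ either both before or both after doing so.
Thus the two corners of $Q$ on $R_{n-1}$ lie on the same side of the line through $R_1$.
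The same argument applies to the other three sides, so $Q$ is convex.
The parts of the $R_i$ and $B_j$ in $Q$ are therefore the walls of a grid, in the order of their indices. The endpoints $u_i$ and $v_j$ of these edges lie outside $Q$.

\emph{The vertices.}
Let $1<i,j<n-1$. We first show that $r_{ij}$ crosses $B_1$ between $R_{i-1}$ and $R_{i+1}$.
Write $\prec$ for the order of crossings along $B_1$, directed so that $R_1\prec R_2$.
If the claim fails, then~\eqref{eq:order} gives
\[
R_i\prec R_{i+1}\prec r_{ij}\prec r_{i+1,j}
\qquad\text{or}\qquad
r_{i-1,j}\prec r_{ij}\prec R_{i-1}\prec R_i .
\]
In both cases, two red edges at $u_i$ alternate along $B_1$ with two red edges at another vertex $u_{i\pm1}$.
By~\eqref{eq:cross}, these two vertices lie on the same side of the line through $B_1$, which forces a red crossing. This proves the claim.
Symmetrically, $b_{ij}$ crosses $R_1$ between $B_{j-1}$ and $B_{j+1}$.

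Suppose that $x_{ij}\notin Q$. Then $r_{ij}$ enters $Q$, has both endpoints outside $Q$, and avoids the red sides, so it traverses $Q$ from one blue side to the other.
Likewise $b_{ij}$ traverses $Q$ from one red side to the other.
So the two edges meet in $Q$, although their only common point is $x_{ij}$.
Hence $x_{ij}\in Q$. As $r_{ij}$ crosses no red wall and $b_{ij}$ crosses no blue wall, $x_{ij}$ lies between $R_{i-1}$ and $R_{i+1}$, and between $B_{j-1}$ and $B_{j+1}$.

Now keep only the walls with indices $1,7,13,\dots,769=n-1$. They form a $128$-grid with at least $5\cdot5$ vertices $x_{ij}$ in every cell.
\end{proof}

\subsection{Finding a sealed grid}

Call a region \emph{sealed} if it contains the middle of every mixed link whose two ends it contains. This refers to the links of all levels at once.

\begin{lemma}\label{lem:sealed}
Every $8$-grid $Q$ has a sealed cell.
\end{lemma}
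\begin{proof}
Suppose not. For each cell $X$, choose a mixed link with both ends in $X$ and its middle outside $X$.
This middle is not in $Q$, since otherwise it would lie in both the row and the column of $X$.
So the red edge of the link leaves $Q$ through the left or right side, and the blue edge leaves through the top or bottom side.
Label $X$ with the corner of $Q$ at which these two sides meet.

At least $16$ of the $64$ cells have the same label $c$, say the top right corner.
The cells form $15$ diagonals running from top left to bottom right. So there are two cells $X,X'$ with label $c$ such that $X$ is strictly above and strictly to the left of $X'$.
Let $r$, $b$, and $z$ be the red edge, the blue edge, and the middle of the link chosen for $X$. Define $r',b',z'$ in the same way for $X'$.
The edge $r$ traverses the column of $X'$, and $b'$ traverses the row of $X$, so $r$ and $b'$ cross inside $Q$.
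Along the right side and then the top side of $Q$, the corner $c$ and the exit points of the four edges occur in the order
\[
r',\quad r,\quad c,\quad b',\quad b .
\]

Choose affine coordinates with origin $c$ in which these two sides lie on the negative coordinate axes.
Both coordinates of $z$ are positive, because $r$ crosses one axis and $b$ crosses the other.
Hence $c$ is in the interior of the triangle $T$ spanned by $z$ and the exit points of $r$ and $b$.
The exit point of $b'$ lies between that of $b$ and $c$, so it is in the interior of $T$ as well.
After leaving $Q$, the edge $b'$ meets no side of $T$: it has the same color as $b$, it has already crossed $r$, and the third side lies in $Q$.
So $z'$ is in the interior of $T$, and its coordinate sum is therefore smaller than that of $z$.

The same argument applies to the edge $r$ and the triangle spanned by $z'$ and the exit points of $r'$ and $b'$. It shows that the coordinate sum of $z$ is smaller than that of $z'$, a contradiction.
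\end{proof}

Every sixteenth wall of the grid from Lemma~\ref{lem:grid} gives an $8$-grid. By Lemma~\ref{lem:sealed}, this $8$-grid has a sealed cell $S$.
With the original walls, $S$ is a $16$-grid with at least $25$ vertices of $\Lambda_1$ in every cell, and it has the following property.
\begin{enumerate}[label=(S),leftmargin=3em]
\item If both ends of a mixed link lie in $S$, then its middle lies in $S$, in the row of the end of its red edge and in the column of the end of its blue edge.
\end{enumerate}

\subsection{Counting links in the sealed grid}

\begin{lemma}\label{lem:corner}
Every cell $X$ of $S$ contains a vertex $y\in\Lambda_2$ whose edges leave $X$ only through the two sides at one corner of $X$.
\end{lemma}
\begin{proof}
Fix $25$ vertices of $\Lambda_1$ in $X$. By Lemma~\ref{lem:euler}, at least $150$ of their $300$ links are mixed, and by (S) the middles of these links lie in $X$.
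Call such a middle \emph{wide} if it has red edges through both the left and the right side of $X$. Call it \emph{tall} if it has blue edges through both the top and the bottom side.

Suppose that three wide middles are joined in red to the same vertex $x$ among the fixed $25$.
Then each of the three is joined to $x$, to the left side, and to the right side by red segments within $X$, and these nine segments do not cross.
Contracting each of the two sides to a point gives a plane drawing of $K_{3,3}$, which is impossible.
Since every middle has a red edge to one of the $25$ vertices, at most $50$ middles are wide. Likewise, at most $50$ are tall.
Any middle that is neither wide nor tall can serve as $y$.
\end{proof}

\begin{theorem}\label{thm:main}
For every $N\ge N_0$, the graph $F(N)$, and hence also $G(N)$, has geometric thickness at least~$3$.
\end{theorem}
\begin{proof}
We continue with the supposed red and blue drawing, and choose one vertex in each of the $256$ cells of $S$ by Lemma~\ref{lem:corner}.
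Let $y$ be a chosen vertex, and suppose that its edges leave its cell only through the top and right sides.
Let $y'$ be a chosen vertex whose cell is strictly below and strictly to the left of that of $y$.
If the link of $y$ and $y'$ were mixed, then by (S) its middle would lie in the row of $y$ and the column of $y'$, or in the column of $y$ and the row of $y'$.
The edge from $y$ to this middle would then leave the cell of $y$ through the left or the bottom side, which is excluded.
So the link is monochromatic. The other three corners are symmetric.

Thus the chosen vertex in row $i$ and column $j$ has monochromatic links to all chosen vertices in one of the four quadrants around its cell. That quadrant has at least $\min(i-1,16-i)\cdot\min(j-1,16-j)$ cells.
Summing over all cells counts each link at most twice, so the number of monochromatic links between chosen vertices is at least
\[
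\frac12\Bigl(\sum_{i=1}^{16}\min(i-1,16-i)\Bigr)^2=\frac{56^2}{2}=1568>1536=6\cdot256 .
\]
This contradicts Lemma~\ref{lem:euler}.
\end{proof}

Since $F(N)$ is $2$-degenerate, Theorem~\ref{thm:lower} follows.

\section{Conclusions}

Theorems~\ref{thm:upper} and~\ref{thm:lower} show that $3$ is the maximum of both the geometric thickness and the geometric arboricity over all $2$-degenerate graphs.
For $N\ge N_0$, the graphs $F(N)$ and $G(N)$ attain it.

Our threshold $N_0$ is below the one obtained in~\cite{JRRS}, but it is still enormous. Its size comes entirely from Lemma~\ref{lem:ramsey}, since the rest of the proof uses only $1540$ vertices of $\Lambda_0$.

\begin{question}
How many vertices does the smallest $2$-degenerate graph of geometric thickness $3$ have?
\end{question}

Jain et al.\ also raise the question whether Laman graphs, or all graphs of arboricity $2$, have bounded geometric thickness.
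Our construction needs an order in which every vertex has at most two predecessors, so it does not answer this question.

\end{document}
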